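\documentclass[twocolumn,prd,floatfix,nofootinbib]{revtex4-2}
\usepackage{bm}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\begin{document}

\title{Unitarity limit on the triangle-singularity contribution to the $\phi(2170)$ signal in the $e^+e^-\to\phi\pi^+\pi^-$ reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\phi(2170)$ peak in $e^+e^-\to\phi\pi^+\pi^-$ has been attributed to a $K_1$-$K$-$\bar K$ triangle singularity. A recent combined fit reports that this mechanism also explains the small $e^+e^-\to\phi K^+K^-$ cross section, through a cancellation between tree and loop diagrams. We solve the mechanism at leading order in the meson velocities, for any number of $K_1$ mesons with arbitrary widths. We then prove an upper bound on the ratio $R$ of its $\phi\pi^+\pi^-$ yield in the $f_0(980)$ region to its $\phi K^+K^-$ yield. The bound contains neither the overall coupling nor the production form factor. At $\sqrt s=2.175$~GeV the $K_1$ parameters of both existing fits give $R<2.0$ for three standard choices of the $f_0(980)$ parameters, and $R<2.5$ with the pole at an unfavorable corner of its allowed range. The triangle interpretation needs $R\approx4$. The measured $\phi K^+K^-$ cross section thus limits the triangle contribution to $0.19\pm0.04$~nb ($0.24\pm0.05$~nb at the corner), compared with the $0.4$~nb assigned to it. With the relative phase that unitarity requires, the reported cancellation does not occur.
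\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The vector structure $\phi(2170)$ was discovered by BaBar in $e^+e^-\to\phi f_0(980)$~\cite{BaBar06} and has been seen in several later measurements~\cite{BES08,Belle09,BaBar12,BESIIIpipi}. The Particle Data Group (PDG) lists a mass of $2164\pm6$~MeV and a width of $106^{+24}_{-18}$~MeV~\cite{PDG}. In the BESIII data on $e^+e^-\to\phi\pi^+\pi^-$ the signal lies in the window $850\le M_{\pi\pi}\le1100$~MeV, and it is not significant outside~\cite{BESIIIpipi}. The related reaction $e^+e^-\to\phi K^+K^-$ has no such peak. Its cross section is~\cite{BESIIIKK}
\begin{eqnarray}
\sigma(2.175~{\rm GeV})&=&97.3\pm18.0\pm6.1~{\rm pb},\label{eq:data1}\\
\sigma(2.200~{\rm GeV})&=&105.8\pm14.4\pm7.8~{\rm pb}.\label{eq:data2}
\end{eqnarray}

Most theoretical work treats the $\phi(2170)$ as a resonance, such as an excited $s\bar s$ meson~\cite{DingYan1}, a hybrid~\cite{DingYan2}, a tetraquark~\cite{Wang}, a $\Lambda\bar\Lambda$ state~\cite{Zhao} or a $\phi K\bar K$ state~\cite{MT}. Wei, Shen, Liu and Xie~\cite{Wei1} proposed a kinematic origin instead. The photon creates a $K_1\bar K$ pair, the $K_1$ decays to $\phi K$, and the kaons rescatter into pions through the $f_0(980)$. They fitted the $\phi\pi^+\pi^-$ data with the strength of the loop left free, and concluded that the loop accounts for the whole signal. A later study~\cite{Wei2} fitted both reactions together, with $\chi^2/{\rm dof}=2.4$. There the loop contributes about $0.4$~nb to $\phi\pi^+\pi^-$ and about $0.15$~nb to $\phi K^+K^-$ in the peak region. Destructive interference with the tree diagram is reported to lower the second number to the measured value.

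How such tree and loop diagrams combine is an old question. Schmid~\cite{Schmid} showed that the singular part of an elastic triangle only changes the phase of one partial wave. Inelastic rescattering was treated in Refs.~\cite{Anisovich,Szczepaniak}. Debastiani, Sakai and Oset~\cite{Debastiani} showed that the theorem is a zero-width statement, and that for realistic widths the two diagrams must be added case by case. Reviews, including the logarithmic form of the nonrelativistic loop, are Refs.~\cite{Aitchison,Guo}; a tree-plus-loop calculation for charm mesons is Ref.~\cite{Braaten}. To our knowledge, these works give no bound on the integrated inelastic yield in terms of the elastic one. Such a bound must hold at finite width and must include the region below the $K\bar K$ threshold, where most of the $f_0(980)$ signal lies.

In this work we derive such a bound, Eq.~\eqref{eq:main}, and apply it to the fits of Refs.~\cite{Wei1,Wei2}. We find that they cannot supply $0.4$~nb of $\phi\pi^+\pi^-$ without producing about twice the observed $\phi K^+K^-$ cross section, or more. We also identify a phase that would explain the different conclusion of Ref.~\cite{Wei2}.

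Section~\ref{sec:form} gives the amplitudes and the proof. Section~\ref{sec:num} compares the bound with experiment and discusses its scope, and Sec.~\ref{sec:sum} is a summary.

\section{Formalism}\label{sec:form}

We consider $\gamma^*\to K_1\bar K+{\rm c.c.}$ followed by $K_1\to\phi K$, with $S$-wave vertices. As in Ref.~\cite{Wei2}, charged and neutral kaons enter with equal weight, so the pair has isospin zero.\footnote{An isovector component does not feed $\phi\pi\pi$ and adds incoherently to the sum of the $\phi K^+K^-$ and $\phi K^0\bar K^0$ cross sections. If it is present, Eq.~\eqref{eq:main} holds with the average of these two in the denominator.} We use $m=495.6$~MeV for the kaon mass and $m_\phi=1019.5$~MeV. The $K_1$ mesons, labeled by $r$, enter through
\begin{equation}
D(x)=\sum_r\frac{g_r}{M_r^2-iM_r\Gamma_r-x}.
\end{equation}
At leading order in the velocities, all diagrams have the same spin factor and the same production form factor ${\cal F}(s)$. Apart from these factors, the two amplitudes are
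\begin{align}
{\cal M}_{K\bar K}&=D(M_{\phi K}^2)+D(M_{\phi\bar K}^2)+2L\,t_{K\bar K\to K\bar K},\label{eq:MK}\\
{\cal M}_{\pi\pi}&=2L\,t_{K\bar K\to\pi\pi},\label{eq:Mpi}\\
L&=i\!\int\!\frac{d^4l}{(2\pi)^4}\frac{D\big((P-l)^2\big)}{(l^2-m^2)[(P-p_\phi-l)^2-m^2]},\label{eq:L}
\end{align}
where $P^2=s$. The two-body amplitudes are normalized as in Ref.~\cite{OO97}, so that $t_{K\bar K\to K\bar K}=-8\pi M_{K\bar K}f$. We write the isoscalar $S$-wave amplitude and its $S$-matrix element as
\begin{equation}
f=-\frac1{\gamma+ik},\qquad S=1+2ikf=\frac{\gamma-ik}{\gamma+ik}.\label{eq:f}
\end{equation}
Here $k$ is the relative momentum of the kaons, with ${\rm Im}\,k>0$ below threshold. The function $\gamma(k^2)$ is arbitrary for now, except that unitarity requires ${\rm Im}\,\gamma\ge0$.

The peak lies about 165~MeV above the $\phi K\bar K$ threshold, so we use nonrelativistic kinematics. No further approximation is made in this section. The kaons have center-of-mass momenta $\bm h\pm\bm k$, with $\bm h=-\bm p_\phi/2$, and the mass of the pair is $2m+k^2/m$. Energy conservation reads
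\begin{gather}
k^2+h^2\cot^2\alpha=k_0^2\equiv m(\sqrt s-m_\phi-2m),\\
\tan^2\alpha=\frac{m_\phi}{m_\phi+2m},\qquad\alpha=35.45^\circ .
\end{gather}
Above the $K\bar K$ threshold we can therefore set
\begin{equation}
k=P_0\cos\alpha\cos\theta,\qquad h=P_0\sin\alpha\sin\theta,\label{eq:theta}
\end{equation}
with $P_0=k_0/\cos\alpha$ and $0\le\theta\le\pi/2$.

If the recoiling antikaon has kinetic energy $T$, then $M_{\phi K}^2=(\sqrt s-m)^2-2\sqrt s\,T$. After a common factor $m/\sqrt s$ is removed, the tree amplitude becomes
\begin{gather}
A(\bm k)=\sum_r\sum_\pm\frac{g_r}{(\bm h\pm\bm k)^2-p_r^2},\label{eq:A}\\
p_r^2=\frac m{\sqrt s}\left[(\sqrt s-m)^2-M_r^2+iM_r\Gamma_r\right],\label{eq:p}
\end{gather}
where we take ${\rm Im}\,p_r>0$. In Eq.~\eqref{eq:L} we close the energy contour on the pole of the recoiling kaon. The loop term of Eq.~\eqref{eq:MK} then becomes $fJ$, with
\begin{align}
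J&=4\pi\int\frac{d^3l}{(2\pi)^3}\frac{A(\bm l)}{\bm l^2-k^2-i0}\nonumber\\
&=2\sum_rg_r\int_0^\infty d\rho\,e^{i(p_r+k)\rho}\,\frac{\sin h\rho}{h\rho}=\frac ih\Lambda(k),\label{eq:J}\\
\Lambda(k)&=\sum_rg_r\ln\frac{p_r+k+h}{p_r+k-h}.\label{eq:Lambda}
\end{align}
The second line uses the Fourier transform $e^{ip\rho}/(4\pi\rho)$ of $1/(\bm l^2-p^2)$. The triangle singularity is the branch point at $p_r+k=h$.

The angular average of Eq.~\eqref{eq:A} is $[\Lambda(k)-\Lambda(-k)]/(2hk)$, with $h$ held fixed. Adding $fJ$ gives the complete $S$-wave amplitude,
\begin{equation}
F_S=\frac{S\,\Lambda(k)-\Lambda(-k)}{2hk}.\label{eq:FS}
\end{equation}
The first term is the one in Schmid's theorem. The second has no triangle singularity, but it is large at the energies of interest and must be kept.

We now turn to the cross sections. The $\phi K\bar K$ phase space is proportional to $hk\,dk^2$. By two-body unitarity, the rate into all other channels is proportional to $h\,w|J|^2dk^2$ with the same constant, where
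\begin{equation}
w={\rm Im}f-\Theta(k^2)\,k|f|^2=|f|^2\,{\rm Im}\,\gamma .
\end{equation}
This holds on both sides of the threshold for coupled-channel amplitudes of the Flatt\'e~\cite{Flatte} or on-shell Bethe-Salpeter~\cite{OO97} type. Let $\sigma^*$ be the cross section in the BESIII window, which is contained in $|k|\le k_m=265$~MeV. We multiply both measures by $2\tan\alpha$ and include the isospin factors to obtain
\begin{align}
\sigma(\phi K^+K^-)&=\tfrac12\,{\cal N}(s)\,(X_S+X_D),\label{eq:sK}\\
\sigma^*(\phi\pi^+\pi^-)&\le\tfrac23\,{\cal N}(s)\,X_\pi,\label{eq:spi}
\end{align}
with equality if $\pi\pi$ is the only other open channel. Here
\begin{align}
X_S&=\int_0^{\pi/2}d\theta\,|S\Lambda(k)-\Lambda(-k)|^2,\label{eq:XS}\\
X_\pi&=2\int_{-k_m^2}^{k_m^2}dk^2\,\frac{w\,|\Lambda(k)|^2}{\sqrt{k_0^2-k^2}},\label{eq:Xpi}
\end{align}
and $X_D$ is the tree-level yield in the $K\bar K$ waves with $\ell\ge2$. The overall coupling and ${\cal F}(s)$ appear only in ${\cal N}(s)$. We will compute $X_D$, bound $X_S$ from below and bound $X_\pi$ from above.

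For each $K_1$, define $z_r$ by
\begin{equation}
p_r=\tfrac12P_0\,(z_r+1/z_r),\qquad|z_r|<1,
\end{equation}
and let $\tau_j=\sum_rg_rz_r^j$. Equation~\eqref{eq:theta} gives $k\pm h=P_0\cos(\theta\mp\alpha)$, and
\begin{equation}
p_r+P_0\cos\psi=\frac{P_0}{2z_r}(1+z_re^{i\psi})(1+z_re^{-i\psi}).
\end{equation}
Expanding the logarithms in Eq.~\eqref{eq:Lambda} yields the absolutely convergent series
\begin{equation}
\Lambda=\sum_{j\ge1}c_j\sin j\theta,\qquad c_j=4(-1)^{j+1}\frac{\sin j\alpha}{j}\,\tau_j.\label{eq:cj}
\end{equation}
We denote the parts with odd and even $j$ by $\Lambda_o$ and $\Lambda_e$. Since $k\to-k$ means $\theta\to\pi-\theta$, we have $\Lambda(\pm k)=\Lambda_o\pm\Lambda_e$.

To compute $X_D$, note that phase space is the uniform measure on the sphere $\bm x^2+\bm y^2=P_0^2$, where $\bm x=\bm k/\cos\alpha$ and $\bm y=\bm h/\sin\alpha$. Its total weight in our normalization is $(\pi/16)P_0^4\sin^22\alpha$. Put $|\bm h\pm\bm k|=P_0\cos\chi_\pm$. Each angle $\chi_\pm$ is distributed as $(4/\pi)\sin^22\chi\,d\chi$, and the functions $Y_n(\chi)=\sin2n\chi/\sin2\chi$ are orthonormal for this measure. The generating function of the Chebyshev polynomials gives
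\begin{equation}
A=-\frac4{P_0^2}\sum_{n\ge1}\tau_{2n}\left[Y_n(\chi_+)+Y_n(\chi_-)\right].
\end{equation}
The vectors $\bm k\pm\bm h=\bm x\cos\alpha\pm\bm y\sin\alpha$ differ by a rotation of $(\bm x,\bm y)$ through $2\alpha$. At fixed $\chi_+$ we therefore have
\begin{equation}
\cos2\chi_-=\cos4\alpha\cos2\chi_++u\sin4\alpha\sin2\chi_+,
\end{equation}
with $u$ uniform in $[-1,1]$. Because $Y_n\,d\cos2\chi=d(\cos2n\chi)/n$, the average of $Y_n(\chi_-)$ over $u$ equals $Y_n(\chi_+)\sin4n\alpha/(n\sin4\alpha)$. This overlap is the $S$-wave Raynal-Revai coefficient~\cite{RR}. The full tree yield is thus
\begin{equation}
X_{\rm tree}=2\pi\sin^22\alpha\sum_{n\ge1}|\tau_{2n}|^2\left(1+\frac{\sin4n\alpha}{n\sin4\alpha}\right).\label{eq:Xtree}
\end{equation}
Its $S$-wave part is Eq.~\eqref{eq:XS} with $S=1$, which equals $\pi\sum_n|c_{2n}|^2$. Subtracting it, we find
\begin{align}
X_D&=2\pi\sin^22\alpha\sum_{n\ge3}d_n|\tau_{2n}|^2,\label{eq:XD}\\
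d_n&=1+\frac{\sin4n\alpha}{n\sin4\alpha}-\frac{2\sin^22n\alpha}{n^2\sin^22\alpha},
\end{align}
where we used $d_1=d_2=0$. The number $2d_n$ is the squared norm of the $\ell\ge2$ part of $Y_n(\chi_+)+Y_n(\chi_-)$. Hence $d_n\ge0$, and truncating the series gives a lower bound.

For the $S$ wave, Eqs.~\eqref{eq:f} and \eqref{eq:XS} give
\begin{equation}
X_S=4\int_0^{\pi/2}d\theta\,\frac{|\gamma\Lambda_e-ik\Lambda_o|^2}{|\gamma+ik|^2}.
\end{equation}
We introduce
\begin{align}
N&=\frac4\pi\int_0^{\pi/2}d\theta\,\sin2\theta\,(\gamma\Lambda_e-ik\Lambda_o),\label{eq:N}\\
\Delta&=\frac4\pi\int_0^{\pi/2}d\theta\,\sin^22\theta\,|\gamma+ik|^2.\label{eq:Delta}
\end{align}
Multiply and divide the integrand of Eq.~\eqref{eq:N} by $|\gamma+ik|$. The Cauchy-Schwarz inequality then gives $(\pi|N|/4)^2\le(X_S/4)(\pi\Delta/4)$, that is,
\begin{equation}
X_S\ge X_S^-\equiv\frac{\pi|N|^2}\Delta.\label{eq:XSm}
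\end{equation}

For the pions, we separate the $K_1$ parameters from the $f_0(980)$ amplitude with a weight $1+|k|/\beta$. Any positive $\beta$ is allowed. We take $\beta=\beta_-=250$~MeV below threshold and $\beta=\beta_+=100$~MeV above it, because the function in Eq.~\eqref{eq:G} is then nearly flat. Equation~\eqref{eq:Xpi} gives $X_\pi\le GU$, with
\begin{align}
G&=\max_{-k_m^2\le k^2\le k_0^2}\frac{(1+|k|/\beta)\,|\Lambda(k)|^2}{\sqrt{k_0^2-k^2}},\label{eq:G}\\
U&=2\int_{-k_m^2}^{k_m^2}dk^2\,\frac w{1+|k|/\beta}.\label{eq:U}
\end{align}

Combining this with Eqs.~\eqref{eq:sK}, \eqref{eq:spi} and \eqref{eq:XSm} proves our main result. \emph{For any $K_1$ masses, widths and couplings, any form factor ${\cal F}(s)$ and any unitary amplitude of the form \eqref{eq:f}, the leading-order cross sections of the $K_1$ mechanism satisfy}
\begin{equation}
R\equiv\frac{\sigma^*(\phi\pi^+\pi^-)}{\sigma(\phi K^+K^-)}\le R_{\max}=\frac43\,\frac{GU}{X_D+X_S^-}.\label{eq:main}
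\end{equation}

The remaining integrals are elementary for the Flatt\'e form
\begin{equation}
\gamma=\gamma_0+bk^2,\qquad b\ge0,
\end{equation}
in which $b=0$ describes a pure $K\bar K$ molecule~\cite{Baru}. Write $\gamma=\bar\gamma+\frac12bk_0^2\cos2\theta$, with $\bar\gamma=\gamma_0+\frac12bk_0^2$. Only four Fourier coefficients survive in Eq.~\eqref{eq:N}, and we find
\begin{align}
N&=\bar\gamma c_2+\tfrac14bk_0^2c_4-\tfrac i2k_0(c_1+c_3),\label{eq:Nc}\\
\Delta&=|\bar\gamma|^2+\frac{b^2k_0^4}{16}+\frac{64k_0}{15\pi}\,{\rm Im}\,\gamma_0+\frac{k_0^2}2.\label{eq:Dc}
\end{align}

To bound $U$, put $\kappa=-ik$. Let the $f_0(980)$ pole be at $\kappa_p=\kappa_1+i\kappa_2$ with $\kappa_{1,2}>0$, so that its energy is $2m-\kappa_p^2/m$. Then $\gamma_0=\kappa_p+b\kappa_p^2$ and $f^{-1}=(\kappa-\kappa_p)[1+b(\kappa+\kappa_p)]$. It follows that
\begin{align}
w&=\frac{\kappa_2\,(1+2b\kappa_1)}{|\kappa-\kappa_p|^2\,|1+b(\kappa+\kappa_p)|^2}\nonumber\\
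&\le\frac{\kappa_2}{|\kappa-\kappa_p|^2\,(1+2b\,{\rm Re}\,\kappa)},
\end{align}
because $(1+b\kappa_1+b\,{\rm Re}\,\kappa)^2\ge(1+2b\kappa_1)(1+2b\,{\rm Re}\,\kappa)$. Partial fractions now give
\begin{equation}
\frac U4\le\frac{\Omega(\kappa_p,\beta_-)-2b\beta_-\Omega(\kappa_p,\frac1{2b})}{1-2b\beta_-}+\frac{\kappa_2}{\kappa_1}\Omega(i\kappa_p,\beta_+),\label{eq:Uc}
\end{equation}
where
\begin{align}
\Omega(\zeta,\beta)&={\rm Im}\int_0^{k_m}\frac{y\,dy}{(y-\zeta)(1+y/\beta)}\nonumber\\
&=\beta\,{\rm Im}\,\frac{\zeta\ln(1-k_m/\zeta)+\beta\ln(1+k_m/\beta)}{\zeta+\beta}.
\end{align}
For $b=0$ the first term of Eq.~\eqref{eq:Uc} is $\Omega(\kappa_p,\beta_-)$, and equality holds.

\section{Numerical results and conclusions}\label{sec:num}

The numbers below come from substitution in the formulas above; we make no fit. We test two parameter sets, each with two $K_1$ mesons $a$ and $b$, and normalize $g_a=1$.
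\begin{itemize}
\item Fit I~\cite{Wei1} has $(M,\Gamma)=(1610,41)$ and $(1895,32)$~MeV. Including the factor $M_{K_1}$ in its amplitude, $g_b=0.925$.
\item Fit II~\cite{Wei2} has $(M,\Gamma)=(1592\pm5,82\pm8)$ and $(1896,36)$~MeV, with $g_b=0.716$.
\end{itemize}
We also use two variants of the second set. In II$'$ the heavier meson is removed. In II$''$ the lighter one has $(M,\Gamma)=(1597,90)$~MeV, so that both values are raised by one standard deviation.

Table~\ref{tab:K1} lists the quantities that depend on the $K_1$ parameters. The series~\eqref{eq:XD} is cut at $n=8$, with $d_3,\dots,d_8=1.418$, $0.683$, $0.938$, $1.152$, $0.747$, $1.157$. To find $G$ we tabulate the elementary function in Eq.~\eqref{eq:G} and round its maximum upward. For Fit II at 2175~MeV, for example, it equals $16.5$, $16.7$, $17.0$, $16.9$, $17.3$, $16.7$ and $13.4$~GeV$^{-1}$ at $k=265i$, $150i$, $50i$, $0$, $37$, $100$ and $200$~MeV.

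\begin{table*}[t]
\caption{Quantities fixed by the $K_1$ parameters. At the two energies $k_0=285.4$ and $306.3$~MeV.}\label{tab:K1}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
Set&$\sqrt s$ (MeV)&$p_a$ (MeV)&$p_b$ (MeV)&$c_1+c_3$&$c_2$&$c_4$&$X_D$&$G$ (GeV$^{-1}$)\\ \hline
I&2175&$230+33i$&$16+419i$&$0.609-2.749i$&$0.448+1.476i$&$0.352-0.112i$&3.41&28.8\\
I&2200&$267+28i$&$17+394i$&$0.832-2.923i$&$0.285+1.552i$&$0.392-0.004i$&4.62&23.3\\
II&2175&$262+57i$&$18+420i$&$0.941-2.303i$&$0.111+1.193i$&$0.233+0.026i$&0.65&17.4\\
II&2200&$293+50i$&$19+395i$&$1.109-2.421i$&$0.007+1.252i$&$0.246+0.088i$&0.98&16.8\\
II$'$&2175&$262+57i$&--&$0.925-1.746i$&$-0.066+1.181i$&$0.241+0.027i$&0.65&12.3\\
II$''$&2175&$256+64i$&$18+420i$&$0.869-2.248i$&$0.174+1.145i$&$0.215$&0.48&18.0
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:f0} lists four $f_0(980)$ amplitudes. Amplitude A has the chiral unitary pole of Ref.~\cite{OO99} and stands in for the amplitudes used in the two fits. Amplitude B has the dispersive pole of Ref.~\cite{GM}. Amplitude C is the threshold form of the BES Flatt\'e parametrization~\cite{BES05},
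\begin{equation}
\gamma=\frac m{g_K}\left(4m^2+4k^2-M_0^2+ig_\pi\rho_\pi\right),
\end{equation}
with $M_0=965$~MeV, $g_\pi=0.165$~GeV$^2$, $g_K=4.21g_\pi$ and $\rho_\pi=0.96$. Amplitude D has its pole at a corner of the PDG range $(980\text{--}1010)-i(20\text{--}35)$~MeV~\cite{PDG}, on the low-mass side, which weakens the bound.

\begin{table}[t]
\caption{The $f_0(980)$ amplitudes, with $U$ from Eq.~\eqref{eq:Uc}.}\label{tab:f0}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&Pole (MeV)&$\kappa_p$ (MeV)&$b$ (GeV$^{-1}$)&$U$ (MeV)\\ \hline
A&$987-14i$&$68.3+50.8i$&0&621\\
B&$996-25i$&$71.5+86.6i$&0&579\\
C&$1001-18i$&$51.0+87.5i$&2.854&354\\
D&$980-35i$&$109.0+79.6i$&0&692
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[t]
\caption{The bound $R_{\max}$ for amplitudes A--D, with $X_S^-$ in parentheses. Energies are in MeV.}\label{tab:R}
\begin{ruledtabular}
\begin{tabular}{lccccc}
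Set&$\sqrt s$&A&B&C&D\\ \hline
I&2175&1.93 (8.92)&1.83 (8.73)&1.38 (6.45)&2.36 (7.86)\\
I&2200&1.26 (10.7)&1.20 (10.4)&0.92 (7.37)&1.53 (9.46)\\
II&2175&1.92 (6.87)&1.86 (6.56)&1.49 (4.85)&2.44 (5.93)\\
II&2200&1.52 (8.15)&1.49 (7.74)&1.22 (5.53)&1.92 (7.08)\\
II$'$&2175&1.90 (4.71)&1.78 (4.69)&1.34 (3.68)&2.29 (4.30)\\
II$''$&2175&2.19 (6.32)&2.13 (6.03)&1.74 (4.41)&2.82 (5.41)
\end{tabular}
\end{ruledtabular}
\end{table}

The bounds are collected in Table~\ref{tab:R}. As an example, take Fit II at 2175~MeV with amplitude A. Equations~\eqref{eq:Nc} and \eqref{eq:Dc} give $N=(-382-47i)$~MeV and $\Delta=6.76\times10^4$~MeV$^2$, so $X_S^-=6.87$. The two terms of Eq.~\eqref{eq:Uc} are $136.1$ and $19.1$~MeV, so $GU=10.8$. Hence $R\le\frac43\times10.8/7.52=1.92$.

We now compare with experiment. In Ref.~\cite{Wei2} the $\phi(1680)$ and $X(1750)$ are found to be negligible in $\phi K^+K^-$, so the $K_1$ diagrams make up that whole cross section. For both fits and for amplitudes A--C, Eqs.~\eqref{eq:data1}, \eqref{eq:data2} and \eqref{eq:main} then limit the triangle contribution to
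\begin{equation}
\sigma^*(\phi\pi^+\pi^-)\le
\begin{cases}
188\pm37~{\rm pb},&2.175~{\rm GeV},\\
161\pm25~{\rm pb},&2.200~{\rm GeV}.
\end{cases}\label{eq:limit}
\end{equation}
The errors are experimental. For amplitude D the limits are $237\pm46$ and $203\pm31$~pb.

The limit~\eqref{eq:limit} is less than half of the $0.4$~nb assigned to the triangle in Ref.~\cite{Wei2}. That figure includes all $\pi\pi$ masses, but the missing half cannot be placed outside the window: neither the data~\cite{BESIIIpipi} nor the model~\cite{Wei1} shows a significant peak there. Conversely, $\sigma^*=0.4$~nb at 2.175~GeV would require $\sigma(\phi K^+K^-)\ge207$~pb, or 164~pb for amplitude D. The measured value is $97\pm19$~pb.

The disagreement with Ref.~\cite{Wei2} can be seen in the kaon channel alone. There the full cross section is reported to be smaller than the loop contribution. For $b=0$ the factor $|S-1|$ increases with $k$, so the loop alone yields
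\begin{equation}
\int_0^{\pi/2}\!d\theta\,|(S-1)\Lambda|^2\le\frac{4k_0^2\,G\beta_+}{|\gamma+ik_0|^2}\ln\!\left(1+\frac{k_0}{\beta_+}\right).
\end{equation}
In the example above the right side is $6.5$, and Eq.~\eqref{eq:Xtree} gives $5.4$ for the tree alone. The full yield is at least $7.5$, which exceeds both.

The reason is that the two terms are almost in quadrature. At $k=150$~MeV, near the middle of the spectrum, the tree and loop parts of the numerator of Eq.~\eqref{eq:FS} are
\begin{align}
\Lambda(k)-\Lambda(-k)&=-0.04+2.08i,\\
(S-1)\Lambda(k)&=-1.70+0.37i.
\end{align}
Their sum has squared modulus $9.0$. If the loop were multiplied by $i$, this would fall to $0.3$. As printed, Eqs.~(7) and (8) of Ref.~\cite{Wei2} have a real relative factor between the tree term and $\int d^4q/(2\pi)^4$. Unitarity requires the factor $i$ in Eq.~\eqref{eq:L}, which also appears in Eq.~(16) of Ref.~\cite{Debastiani}. We cannot tell whether the numerical work of Ref.~\cite{Wei2} follows the printed formulas, but this phase would produce the cancellation reported there.

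A small $R$ is not built into our kinematics or our $f_0(980)$ amplitude. A pointlike $\phi f_0(980)$ source corresponds to $A=0$ and constant $J$, so we may take $\Lambda=\sin\theta$. With amplitude A at 2175~MeV, the region below threshold alone gives
\begin{equation}
X_\pi\ge\frac4{k_0}\,{\rm Im}\left[\kappa_p\ln(1-k_m/\kappa_p)\right]=2.77 .
\end{equation}
The integrand of Eq.~\eqref{eq:XS} equals $0.18$, $0.65$, $1.19$, $1.45$ and $1.01$ at $\theta=15^\circ,30^\circ,\dots,75^\circ$ and vanishes at both ends, so $X_S\simeq1.2$. Thus $R\gtrsim3$ for a pointlike source, and the conflict above does not arise.

Finally, we state the limits of the result. Equation~\eqref{eq:main} is exact for the leading-order amplitudes. Relativistic corrections, including the different spin structures of Refs.~\cite{Wei1,Wei2}, have nominal size $\langle k^2\rangle/m^2=k_0^2/(2m^2)\approx0.2$. This is an estimate and not a bound, but it is well below the factor of two found here. The expansion is least accurate for the heavier $K_1$, and row II$'$ shows that removing this meson changes $R_{\max}$ by no more than about $10\%$.

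We have also not excluded every possible $K_1$. For a single meson and $b=0$, Eq.~\eqref{eq:Nc} becomes
\begin{equation}
N=-2ik_0z\sin\alpha\left(1+0.55z^2-1.63\,i\gamma z/k_0\right).
\end{equation}
With amplitude A the bracket has modulus $1.2$ for set II$'$, but only $0.3$ as $z\to-i$. That limit describes a narrow $K_1$ produced at rest. A strong cancellation is therefore possible at the $K_1\bar K$ threshold, which both fits place 70--90~MeV below the peak. A heavier $K_1$ might pass the test. So might a much broader one, which acts as a nearly pointlike source, or a model with an additional short-range $\phi K\bar K$ amplitude. Each of these would need a new fit.

\section{Summary}\label{sec:sum}

We have solved the $K_1$-$K$-$\bar K$ mechanism for $e^+e^-\to\phi\pi^+\pi^-$ and $e^+e^-\to\phi K^+K^-$ at leading order in the velocities, keeping the $K_1$ widths and the $K\bar K$ inelasticity. Unitarity ties the two reactions together through Eq.~\eqref{eq:main}. The strength of the triangle, a free parameter in Ref.~\cite{Wei1}, is thereby bounded by a measured cross section.

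For the $K_1$ parameters of Refs.~\cite{Wei1,Wei2} and standard $f_0(980)$ parameters, the triangle contributes at most $0.19\pm0.04$~nb at 2.175~GeV, about half of what is required. The cancellation invoked to reconcile the two channels is absent. These fits therefore do not explain the $\phi(2170)$ as a triangle singularity. A measurement of $e^+e^-\to\phi K^0_SK^0_S$ near 2.2~GeV would remove the isospin assumption from this test.

\end{document}
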